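\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{cexa}[thm]{Counterexample}

\newcommand{\Act}{\mathsf{Act}}
\newcommand{\CCS}{\mathsf{CCS}}
\newcommand{\CCSf}{\mathsf{CCS}^{\mathsf f}}
\newcommand{\one}{\mathbf 1}
\newcommand{\nil}{\mathbf 0}
\newcommand{\svr}{\mathrm{svr}}
\newcommand{\clt}{\mathrm{clt}}
\newcommand{\peer}{\mathrm{peer}}
\newcommand{\pre}[1]{\lesssim_{#1}}
\newcommand{\prc}[1]{\lesssim^{c}_{#1}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\wt}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Cv}{\mathit{Cv}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\CLT}{\textsf{CLT}}
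\newcommand{\SVR}{\textsf{SVR}}
\newcommand{\fr}{\mathsf f}

\begin{document}

\title[Clients and peers without tests]{Clients and peers without tests:\\ usability, complexity and axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The client and peer preorders of Bernardi and Hennessy compare processes by the partners which are guaranteed to satisfy them. Their behavioural characterisations refer to \emph{usable} clients, a notion which itself quantifies over all servers. So far this reference has been eliminated only for clients in finite-branching systems.

We eliminate it for both preorders and for all of infinitary CCS, using ordinal-valued measures. Both preorders turn out to be EXPTIME-complete for finite-state processes and $\Pi^1_2$-complete for computable ones. The natural characterisation of usability without ordinals is equivalent to analytic determinacy.

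We also show that the published axiomatisations for clients and peers are unsound. For clients we give a finite sound and complete one, and for peers we prove that none exists. Finally we give complete proof systems, over finite terms, for the peer precongruence and for the two preorders themselves.
\end{abstract}

\maketitle

\section{Introduction}

Must testing \cite{DH84} ranks a server by the clients that it is certain to satisfy. Bernardi and Hennessy \cite{BH15} added two further refinement relations to this server preorder $\pre\svr$. The client preorder $\pre\clt$ ranks a client by the servers that are certain to satisfy it. The peer preorder $\pre\peer$ ranks a process by the partners with which satisfaction is mutual.

The first main result of \cite{BH15} describes the two new preorders by traces and ready sets, except for one ingredient. A client is \emph{usable} if some server satisfies it, and traces and ready sets are compared only as long as the client stays usable. This is a global property. Let $\one$ denote success and $\nil$ deadlock. Each summand of
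\[
a.(b.\one+c.\nil)+a.(b.\nil+c.\one)
\]
is usable, but the sum is not, because the server cannot know which branch was taken. Since usability quantifies over servers, the characterisation still mentions tests, and it gives no algorithm.

Bernardi and Francalanza \cite{BF18} solved this problem for clients in finite-branching systems. They described usability as a least fixed point, and deduced that the client preorder is decidable for finite-state systems. To our knowledge infinite branching, the peer preorder and the complexity of these problems have remained untreated.

Our first result is a characterisation of both preorders which mentions no tests and holds for every process in the language of \cite{BH15} (Theorem~\ref{thm:main}). It rests on a coinductive description of usability by assignments of ordinals to the states of the client. We also determine the exact complexity (Theorem~\ref{thm:complexity}):
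\begin{center}
\begin{tabular}{lcc}
 & usability & $\pre\clt$ and $\pre\peer$\\ \hline
finite-state processes & EXPTIME-complete & EXPTIME-complete\\
computable processes & $\Sigma^1_2$-complete & $\Pi^1_2$-complete
\end{tabular}
\end{center}
The second row shows that no fixed point of the kind used in \cite{BF18} can work in general. One would still like to dispense with ordinals, and to certify that a client is unusable by exhibiting a tree of its traces and ready sets. We prove that such certificates always exist if and only if all analytic games are determined (Theorem~\ref{thm:det}). So this cleaner characterisation is true if there is a measurable cardinal, and false in G\"odel's constructible universe.

The second main result of \cite{BH15} is an axiomatisation, over finite terms, of the largest precongruences contained in $\pre\clt$ and $\pre\peer$. As stated, both axiom systems are unsound. We repair the one for clients (Theorem~\ref{thm:clt}). The one for peers cannot be repaired: no finite set of sound inequations proves all of the valid laws
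\[
\tau.\one+\tau.a^n.\nil\le\tau.\nil\qquad(n\ge1)
\]
(Theorem~\ref{thm:nofinite}). With inference rules, however, we obtain complete systems for the peer precongruence and for the peer preorder (Theorem~\ref{thm:peer}). Algorithms for the two preorders, and proof systems for the preorders themselves, are the first two questions left open in \cite{BH15}.

Section~\ref{sec:testing} fixes notation. Section~\ref{sec:semantic} states the behavioural results, which are proved in Sections~\ref{sec:char} and~\ref{sec:limits}. Section~\ref{sec:equational} states the equational results, and Section~\ref{sec:complete} contains their longer proofs. Related work is discussed in Section~\ref{sec:conclusions}.

\section{Testing processes}\label{sec:testing}

We work in the setting of \cite{BH15}. Let $\Act$ be an infinite set of visible actions $a,b,\dots$ with an involution $a\mapsto\co a$, and let $\mu$ range over $\Act\cup\{\tau\}$. The terms of $\CCS$ are
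\[
p::=\one\mid P\mid\mu.p\mid\textstyle\sum_{i\in I}p_i ,
\]
where $I$ is countable and $P$ is a constant with a defining term. We have $\mu.p\ar\mu p$. A sum has the transitions of its summands, and a constant has those of its definition. We treat the success action as a predicate: $\one$ is \emph{successful}, and so is a sum with a successful summand or a constant with a successful definition. All other terms are \emph{pending}. Only countably many terms are reachable from a given one, and any countable labelled transition system (LTS) with a set of successful states can be described using constants.

We write $\nil$ for the empty sum, $\Omega$ for the constant defined as $\tau.\Omega$, and $\bigoplus X$ for $\sum_{x\in X}\tau.x$. A term is \emph{stable} if it has no $\tau$-transition. Its \emph{ready set} is $S(p)=\{a\in\Act : p\ar a\}$.

A step of $t\parallel r$ is a $\tau$-transition of one component or a synchronisation of complementary actions. A \emph{computation} is a sequence of steps. It is \emph{maximal} if it is infinite or cannot be extended.

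\begin{defi}
We say that $t$ \emph{satisfies} $r$ if in every maximal computation of $t\parallel r$ the second component passes through a successful state. We write
\begin{enumerate}
\item $p\pre\svr q$ if $q$ satisfies every term that $p$ satisfies;
\item $p\pre\clt q$ if every term that satisfies $p$ satisfies $q$;
\item $p\pre\peer q$ if, whenever $t$ and $p$ satisfy each other, so do $t$ and $q$.
\end{enumerate}
A set of terms is \emph{usable} if a single term satisfies all its members. A term $r$ is usable if $\{r\}$ is.
\end{defi}

A \emph{run} of $p$ is a finite or infinite sequence of transitions from $p$, and its \emph{trace} is its sequence of visible actions. We use $s$ for finite traces and $w$ for arbitrary ones, and write $p\wt s p'$ if a run with trace $s$ ends in $p'$. The \emph{observations} of $p$ form the triple $o(p)=(T(p),D(p),R(p))$, where
\begin{itemize}
\item $T(p)$ is the set of traces of all runs;
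\item $D(p)$ is the set of finite traces of infinite runs;
\item $R(p)$ is the set of pairs $(s,S(p'))$ with $p\wt s p'$ and $p'$ stable.
\end{itemize}
A run is \emph{unsuccessful} if all its states are pending. Using only unsuccessful runs we obtain the triple $o_u(p)=(T_u(p),D_u(p),R_u(p))$. We let $X_s(p)$ be the set of last states of the finite unsuccessful runs of $p$ with trace $s$.

\begin{lem}\label{lem:zip}
The term $t$ fails to satisfy $r$ if and only if for some trace $w$ one of the following holds:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $w\in D_u(r)$ and $\co w\in T(t)$;
\item $w\in T_u(r)$ and $\co w\in D(t)$;
\item $w$ is infinite, $w\in T_u(r)$ and $\co w\in T(t)$;
\item $(w,A)\in R_u(r)$ and $(\co w,B)\in R(t)$, where no $a\in A$ has $\co a\in B$.
\end{enumerate}
\end{lem}
\begin{proof}
Project a maximal computation in which $r$ never succeeds onto its two components. A finite computation gives (F4), and one with infinitely many synchronisations gives (F3). Otherwise one component ends with infinitely many $\tau$-transitions, which gives (F1) or (F2). Conversely, in each case the two runs can be interleaved into such a computation.
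\end{proof}

If $X$ is a non-empty countable set of pending terms, then $o_u(\bigoplus X)$ is the componentwise union of the $o_u(x)$ for $x\in X$. So $t$ satisfies $\bigoplus X$ exactly when it satisfies every member of $X$. The next two lemmas are essentially in \cite{BH15}.

\begin{lem}\label{lem:residual}
If $t$ satisfies $r$ and $t\wt{\co s}t'$, then $t'$ satisfies every member of $X_s(r)$.
\end{lem}
\begin{proof}
For $x\in X_s(r)$, the pair $t'\parallel x$ is reached from $t\parallel r$ without the client succeeding.
\end{proof}

\begin{lem}\label{lem:relate}
We have ${\pre\svr}\cap{\pre\clt}\subseteq{\pre\peer}\subseteq{\pre\clt}$. Moreover $p\pre\svr q$ if and only if $\one+p\pre\peer\one+q$.
\end{lem}
\begin{proof}
The first inclusion is immediate. The rest holds because $\one+t$ and $r$ satisfy each other exactly when $t$ satisfies $r$.
\end{proof}

\section{Semantic characterisations}\label{sec:semantic}

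For finite-branching clients, usability is the least solution of a rule which says, in essence, the following \cite{BF18}. A client is usable if it cannot diverge before succeeding, and each of its initial unsuccessful ready sets contains an action after which the client is again usable. The next example, adapted from \cite[Section~3]{BH15}, shows what goes wrong in general.

\begin{cexa}\label{ex:fix}
Let $r=\sum_{k\ge1}a^k.\one$, and let $r'$ be defined as $a.r'$. The server $P$ defined as $\co a.P$ satisfies $r$, while $r'$ is unusable. But $X_{a^j}(r)$ is the same non-empty set for all $j\ge1$. So the least solution of the rule rejects $r$, and the greatest solution accepts $r'$.
\end{cexa}

The set $X_{a^j}(r)$ makes no progress towards success, although each of its members does. We therefore measure progress state by state.

\begin{defi}[Measures]
A \emph{measure} is a function $f$ from a countable set of pending terms to the countable ordinals, such that whenever $x\in\dom f$ and $x\ar\tau x'$ with $x'$ pending, we have $x'\in\dom f$ and $f(x')<f(x)$.

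For measures $f,g$ we write $f\ar a g$ if, whenever $x\in\dom f$ and $x\ar a x'$ with $x'$ pending, we have $x'\in\dom g$ and $g(x')<f(x)$.

The \emph{viable} measures form the largest set $\mathcal M$ of measures with this property: for every $f\in\mathcal M$ and every stable $x\in\dom f$ there are $a\in S(x)$ and $g\in\mathcal M$ with $f\ar a g$. A set of terms is viable if its pending members lie in the domain of one viable measure.
\end{defi}

In Counterexample~\ref{ex:fix}, put $f(r)=\omega$ and $f(a^k.\one)=k$. Then $f\ar af$, so $f$ is viable.

\begin{thm}\label{thm:usable}
A countable set of terms is usable if and only if it is viable.
\end{thm}

Let $V(p)$ be the set of finite and infinite traces $w$ such that $X_s(p)$ is viable for every finite prefix $s$ of $w$. The empty set is viable, so $w$ need not be a trace of $p$. Let $\Cv(p)$ be the set of traces which have no prefix in $D(p)$. Every finite trace counts as a prefix of itself.

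\begin{defi}[Covering]
Fix a term $p$ and a set of traces $W$. A triple $(T,D,R)$ \emph{covers} $(T',D',R')$ \emph{on} $W$ if for every $w\in W$:
\begin{enumerate}[label=(C\arabic*)]
\item $w\in T'$ implies $w\in T$;
\item $w\notin D'$;
\item for every $(w,B)\in R'$ there is $(w,A)\in R$ with $\{a\in A: wa\in V(p)\}\subseteq B$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:main}
For all $p,q$ in $\CCS$:
\begin{enumerate}
\item $p\pre\clt q$ if and only if $o_u(p)$ covers $o_u(q)$ on $V(p)$;
\item $p\pre\peer q$ if and only if, in addition, $o(p)$ covers $o(q)$ on $V(p)\cap\Cv(p)$.
\end{enumerate}
\end{thm}

Conditions (C1)--(C3) are a streamlined form of those in \cite{BH15}. What is new is that $V(p)$ is defined from the transitions of $p$ alone. Since $V(\one+p)$ contains all traces, Lemma~\ref{lem:relate} yields the known characterisation of the server preorder:
\begin{equation}\label{eq:svr}
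p\pre\svr q\iff o(p)\text{ covers }o(q)\text{ on }\Cv(p),\text{ with }A\subseteq B\text{ required in (C3)}.
\end{equation}

We now ask whether a simpler description is possible. A \emph{computable process} is a state of an LTS on $\mathbb N$ whose transitions and successful states are decidable.

\begin{thm}\label{thm:complexity}\leavevmode
\begin{enumerate}
\item In an LTS with $n$ states, usability, $\pre\clt$ and $\pre\peer$ can be decided in time $2^{O(n)}$ times a polynomial in the size of the LTS. All three problems are \textup{EXPTIME}-complete, even for LTSs with two actions and no $\tau$-transitions.
\item For computable processes, usability is $\Sigma^1_2$-complete, and $\pre\clt$ and $\pre\peer$ are $\Pi^1_2$-complete.
\end{enumerate}
\end{thm}

Consider any monotone operator on sets of finite traces which is arithmetical in the transitions and divergences of the client. The rule at the start of this section gives one, if we let $s$ stand for $X_s(r)$. The least and greatest fixed points of such an operator are $\Delta^1_2$, uniformly in the client \cite{Mos09}. By part (2), neither can define usability.

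There remains one natural candidate which uses neither ordinals nor servers. It explains why a client is \emph{not} usable.

\begin{defi}[Refutations]
A \emph{refutation} of $r$ is a prefix-closed set $Z$ of finite traces, containing $\varepsilon$, such that
\begin{enumerate}
\item for each $s\in Z$, either $s\in D_u(r)$, or there is $(s,A)\in R_u(r)$ with $sa\in Z$ for all $a\in A$;
\item every infinite trace whose finite prefixes lie in $Z$ belongs to $T_u(r)$.
\end{enumerate}
\end{defi}

For instance $\{\varepsilon,a,ab,ac\}$ refutes the client displayed in the Introduction. If every unusable client had a refutation, we could apply this to the clients $\bigoplus X_s(p)$ and express Theorem~\ref{thm:main} purely in terms of traces and ready sets.

\begin{thm}\label{thm:det}
A client with a refutation is unusable. The converse holds for all clients in $\CCS$ if and only if every analytic game is determined.
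\end{thm}

Analytic determinacy follows from the existence of a measurable cardinal \cite{Mar70}. It implies that $0^\sharp$ exists \cite{Har78}, so it fails in the constructible universe. The converse in Theorem~\ref{thm:det} is therefore independent of ZFC, provided that a measurable cardinal is consistent. All the theorems of this paper are proved in ZFC.

\section{Characterising the client and peer behaviour}\label{sec:char}

\subsection{Usability}

\begin{proof}[Proof of Theorem~\ref{thm:usable}]
For each viable measure $g$ and each stable $x\in\dom g$, choose $a_{g,x}\in S(x)$ and a viable $g_x$ with $g\ar{a_{g,x}}g_x$. Define constants
\[
P_g=\sum_{x\in\dom g\text{ stable}}\co{a_{g,x}}.P_{g_x}.
\]
Let $y\in\dom g$. Then $P_g\parallel y$ has a step, whether or not $y$ is stable. Every step leads to a successful client, or to some $P_{g'}\parallel y'$ with $y'\in\dom g'$ and $g'(y')<g(y)$. Hence $P_g$ satisfies $y$, and viable sets are usable.

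Conversely, let $t_0$ satisfy every member of $X$, and let $Q$ be the countable set of terms reachable from $X$. Call $t\parallel x$ \emph{good} if $t$ is reachable from $t_0$, the term $x\in Q$ is pending, and $t$ satisfies $x$. A step from a good pair leads to a good pair or to a successful client, and there is no infinite sequence of steps through good pairs. So each good pair has a countable rank $f_t(x)$, namely the supremum of $f_{t'}(x')+1$ over its good successors $t'\parallel x'$. Each $f_t$ is a measure.

Let $x\in\dom f_t$ be stable. By (F2) the term $t$ does not diverge, so $t\wt\varepsilon t'$ for some stable $t'$. By (F4) there is a transition $t'\ar{\co a}t''$ with $a\in S(x)$. Suppose that $y\in\dom f_t$ and $y\ar ay'$ with $y'$ pending. Then $t''\parallel y'$ is reached from $t\parallel y$ by at least one step, through good pairs, so $f_{t''}(y')<f_t(y)$. Thus $f_t\ar af_{t''}$. It follows that all the $f_t$ are viable, and $\dom f_{t_0}$ contains the pending members of $X$.
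\end{proof}

\subsection{Soundness}

We prove that the conditions of Theorem~\ref{thm:main} are sufficient. Let $t$ satisfy $p$. Lemma~\ref{lem:residual} and Theorem~\ref{thm:usable} give
\begin{equation}\label{eq:inV}
\co w\in T(t)\quad\text{implies}\quad w\in V(p).
\end{equation}
Suppose that $o_u(p)$ covers $o_u(q)$ on $V(p)$, but that $t$ fails to satisfy $q$. The trace $w$ given by Lemma~\ref{lem:zip} is in $V(p)$ by \eqref{eq:inV}. Case (F1) contradicts (C2). In cases (F2) and (F3), condition (C1) gives $w\in T_u(p)$, so $t$ fails to satisfy $p$. In case (F4) we have $(w,B)\in R_u(q)$ and $(\co w,B')\in R(t)$. Take $A$ as in (C3). If some $a\in A$ had $\co a\in B'$, then $wa\in V(p)$ by \eqref{eq:inV}, and so $a\in B$, contrary to (F4). Hence (F4) holds for $t$ and $p$. Every case is contradictory, so $p\pre\clt q$.

Now assume both coverings, and let $t$ and $p$ satisfy each other. We know that $t$ satisfies $q$. Suppose that $q$ fails to satisfy $t$. Lemma~\ref{lem:zip}, with $q$ as the server, gives a trace $w\in T(q)$ with $\co w\in T_u(t)$. Then $w\in V(p)$ by \eqref{eq:inV}. Also $w\in\Cv(p)$, since a prefix of $w$ in $D(p)$ would make $p$ fail to satisfy $t$, by (F2). Now (F2) contradicts (C2). Cases (F1) and (F3) transfer from $q$ to $p$ by (C1), and (F4) transfers by (C3) as above. So $p$ fails to satisfy $t$, a contradiction. \qed

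\subsection{Completeness}

One family of tests serves for both preorders. For each finite $s\in V(p)$, use Theorem~\ref{thm:usable} to choose a term $e_s$ satisfying all members of $X_s(p)$. By adding the summand $\one$ we may assume that $e_s$ is successful.

Suppose that one of the two coverings fails at $w=a_1a_2\ldots\in V(p)$. For $0\le i<|w|$ define
\[
C_i=\tau.e_{a_1\ldots a_i}+\co{a_{i+1}}.C_{i+1}.
\]
If $w$ is finite, let $C_{|w|}$ be
\[
\Omega\ \text{ if (C1) fails},\qquad
\tau.e_w\ \text{ if (C2) fails},\qquad
\sum_{a\in H}\co a.e_{wa}\ \text{ if (C3) fails for }B,
\]
where we fix one failing condition, and $H=\{a\notin B: wa\in V(p)\cap T(p)\}$. If $w$ is infinite, the failing condition is (C1).

Whichever covering fails, the inclusion $o_u(p)\subseteq o(p)$ gives the following. In case (C1) we have $w\notin T_u(p)$. In case (C3), every $A$ with $(w,A)\in R_u(p)$ meets $H$.

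We claim that $C_0$ satisfies $p$. Take a maximal computation in which $p$ never succeeds. The test cannot move to any $e_s$, because at that moment the client would be in $X_s(p)$. So the test stays among the $C_i$. The client cannot diverge, since for every prefix $s$ of $w$ the set $X_s(p)$ is usable, and hence $s\notin D_u(p)$. The test can diverge, or synchronise infinitely often, only in case (C1) and only if $w\in T_u(p)$. The computation can stop only in case (C3), and only if the client reaches a ready set disjoint from $H$ after $w$. All of these are excluded, which proves the claim.

If the first covering fails, then $C_0$ does not satisfy $q$. This follows from (F2) or (F3) in case (C1), from (F1) in case (C2), and from (F4) in case (C3). Hence $p\not\pre\clt q$, and so $p\not\pre\peer q$ by Lemma~\ref{lem:relate}.

If the second covering fails, then $w\in\Cv(p)$, and the two facts above hold with $T(p)$ and $R(p)$ in place of $T_u(p)$ and $R_u(p)$. A computation in which $C_0$ never succeeds stays among the $C_i$, because each $e_s$ is successful. The argument for the claim then shows that $p$ satisfies $C_0$. But the $C_i$ are pending, so $q$ does not satisfy $C_0$. This follows from (F1) or (F3) in case (C1), from (F2) in case (C2), and from (F4) in case (C3). Hence $p\not\pre\peer q$. This completes the proof of Theorem~\ref{thm:main}. \qed

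\section{The limits of the characterisation}\label{sec:limits}

Throughout this section we use the equivalences
\begin{equation}\label{eq:zero}
r\text{ is unusable}\iff r\pre\peer\nil\iff r\pre\clt\nil ,
\end{equation}
which hold because $\nil$ is unusable and ${\pre\peer}\subseteq{\pre\clt}$. They transfer lower bounds from usability to the preorders.

\subsection{Finite-state processes}

Fix a finite LTS. A set $X$ of pending states is \emph{closed} if it contains the pending $\tau$-derivatives of its members. Put $X\cdot a=\bigcup_{x\in X}X_a(x)$, so that $X_{sa}(r)=X_s(r)\cdot a$. Let $\Win$ be the least family of closed sets which contains $X$ whenever
\begin{quote}
$X$ contains no $\tau$-cycle, and each stable $x\in X$ has some $a_x\in S(x)$ with $X\cdot a_x\in\Win$.
\end{quote}
In particular $\emptyset\in\Win$. On finite LTSs Theorem~\ref{thm:usable} reduces to the result of \cite{BF18}, in the following form.

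\begin{lem}\label{lem:win}
A closed set is usable if and only if it belongs to $\Win$.
\end{lem}
\begin{proof}
Let $X\in\Win$. By induction there are terms $t_x$ satisfying all members of $X\cdot a_x$, and then $\sum_x\co{a_x}.t_x$ satisfies all members of $X$.

Conversely, let $\emptyset\ne X\subseteq\dom f$ with $f$ viable. We use induction on $\max f(X)$. There is no $\tau$-cycle in $X$, since $f$ decreases along $\tau$-transitions. For stable $x\in X$, take $a\in S(x)$ and a viable $g$ with $f\ar ag$. Then $X\cdot a\subseteq\dom g$, and all values of $g$ on $X\cdot a$ are below $\max f(X)$. So $X\cdot a\in\Win$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(1)]
\emph{Upper bound.} Compute $\Win$ by iteration over the at most $2^n$ closed sets. Associate with each finite trace $s$ the tuple
\[
\bigl(X_s(p),\ X_s(q),\ \{p':p\wt sp'\},\ \{q':q\wt sq'\}\bigr).
\]
The tuple of $sa$ is determined by $a$ and the tuple of $s$. Given $\Win$, conditions (C1)--(C3) at $s$ can be read off the tuple. It therefore suffices to search the graph of at most $16^n$ tuples. For the first covering we visit only tuples whose first component is in $\Win$. For the second we also avoid those whose third component contains a $\tau$-cycle. Infinite traces need no check: by K\"onig's lemma, an infinite trace is in $T(p)$ or $T_u(p)$ as soon as all its finite prefixes are.

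\emph{Lower bound.} Acceptance by alternating Turing machines in polynomial space is EXPTIME-complete \cite{CKS81}. Take such a machine, with tape alphabet $\{0,1\}$, working on $m$ cells. Its states are existential, universal, accepting or rejecting. A non-halting configuration $K$ has two successors $K_0$ and $K_1$. A \emph{control} $h$ is a state together with a head position.

Each state of the client will keep track of the control and of a single cell. For a control $h$, a cell $j$ and a bit $b$, define a set of terms
\[
M(h,j,b)=\begin{cases}
\{\one\}&h\text{ accepting},\\
\{\nil\}&h\text{ rejecting},\\
\{a_0.N_{h,j,b,0}+a_1.N_{h,j,b,1}\}&h\text{ existential},\\
\{a_0.N_{h,j,b,0},\ a_1.N_{h,j,b,1}\}&h\text{ universal},
\end{cases}
\]
and constants
\[
N_{h,j,b,d}=\sum_{c}\ \sum_{x\in M(h',j,b')}a_c.x .
\]
Here $h'$ is the control reached from $h$ by reading $c$ and making choice $d$. If the head of $h$ is on cell $j$, then $c$ takes only the value $b$, and $b'$ is the bit written. Otherwise $c$ ranges over $\{0,1\}$ and $b'=b$. This LTS has polynomial size and no $\tau$-transitions.

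Let $K$ have control $h$, head position $i$ and tape $b_1\ldots b_m$. Let $X_K$ be the set of pending members of $\bigcup_jM(h,j,b_j)$. If $K$ is accepting then $X_K=\emptyset\in\Win$. If it is rejecting then $X_K=\{\nil\}\notin\Win$. Otherwise
\[
X_K\cdot a_d=\{N_{h,j,b_j,d}:1\le j\le m\}.
\]
All members of this set offer $a_{b_i}$, and the one with $j=i$ offers nothing else. So the rule defining $\Win$ applies to this set exactly when $X_K\cdot a_d\cdot a_{b_i}=X_{K_d}$ is already in $\Win$.

The ready sets in $X_K$ are $\{a_0,a_1\}$ if $K$ is existential, and $\{a_0\}$ and $\{a_1\}$ if $K$ is universal. So $X_K$ enters $\Win$ exactly when one, respectively both, of $X_{K_0}$ and $X_{K_1}$ have entered it earlier. This is the inductive definition of acceptance. Hence, for the initial configuration $K$, which we may assume is non-halting, the client $\sum_{x\in X_K}a_0.x$ is usable if and only if the machine accepts. For the preorders, use \eqref{eq:zero} and the closure of EXPTIME under complement.
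\end{proof}

\subsection{Infinite games}

Let $\Gamma$ be $\{0,1\}$ or $\mathbb N$. A \emph{tree} $\mathcal T$ is a non-empty prefix-closed set of pairs $(s,y)\in\Gamma^*\times\mathbb N^*$ with $|s|=|y|$. In the game $G(\mathcal T)$, players I and II alternately choose elements of $\Gamma$, and I starts. Player I wins the play $w$ if there is $z\in\mathbb N^\omega$ such that all pairs of equally long prefixes of $w$ and $z$ lie in $\mathcal T$. Analytic determinacy is the statement that, for $\Gamma=\mathbb N$, one of the players has a winning strategy in each such game.

Identify each $c\in\Gamma$ with a distinct action. For $(s,y)\in\mathcal T$ define
\[
r^c_{s,y}=c.\one+\sum_{k:\,(sc,yk)\in\mathcal T}c.r_{sc,yk},
\qquad
r_{s,y}=\begin{cases}\sum_{c\in\Gamma}\tau.r^c_{s,y}&|s|\text{ even},\\[2pt] \sum_{c\in\Gamma}r^c_{s,y}&|s|\text{ odd},\end{cases}
\]
and put $r_{\mathcal T}=r_{\varepsilon,\varepsilon}$. This client has no divergences, and its infinite unsuccessful traces are the plays won by I. Suppose that $X_s(r_{\mathcal T})\ne\emptyset$. If $|s|$ is even, the unsuccessful ready sets after $s$ are all the singletons $\{c\}$. If $|s|$ is odd, the only one is $\Gamma$.

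\begin{lem}\label{lem:game}
Player \textup{II} has a winning strategy in $G(\mathcal T)$ if and only if $r_{\mathcal T}$ is usable. If $r_{\mathcal T}$ has a refutation, then player \textup I has a winning strategy.
\end{lem}
\begin{proof}
Let $\rho$ be a winning strategy for II. Define $P_s=\sum_c\co c.P_{sc}$ for $|s|$ even, and $P_s=\co{\rho(s)}.P_{s\rho(s)}$ for $|s|$ odd. None of (F1)--(F4) holds for $P_\varepsilon$ and $r_{\mathcal T}$, so $r_{\mathcal T}$ is usable.

Conversely, let $t$ satisfy $r_{\mathcal T}$. While playing, II builds a run of $t$ whose trace is the complement of the current position $s$. Suppose that $X_s(r_{\mathcal T})\neq\emptyset$. By (F2) the run can be extended by $\tau$-transitions to a stable state. By (F4) this state offers every $\co c$ if $|s|$ is even, and some $\co c$ if $|s|$ is odd. In the first case II extends the run according to the move of I. In the second II plays such a $c$ and extends the run by $\co c$. If $X_s(r_{\mathcal T})$ ever becomes empty, II wins however the play continues. Otherwise the play $w$ has $\co w\in T(t)$, so II wins by (F3).

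Finally, let $Z$ be a refutation. Each $s\in Z$ of even length has a one-letter extension in $Z$, and each $s\in Z$ of odd length has all of them in $Z$. So I can keep the play inside $Z$, and then wins by the second clause in the definition of refutations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(2)]
A partner can be coded by a real. By Lemma~\ref{lem:zip}, ``$t$ satisfies $r$'' is then a $\Pi^1_1$ statement. So usability is $\Sigma^1_2$, and both preorders are $\Pi^1_2$.

For hardness, take a $\Sigma^1_2$ set $E\subseteq\mathbb N$. By the normal form theorem \cite{Mos09} there are uniformly computable trees $\mathcal S_e$, with $\Gamma=\{0,1\}$, such that $e\in E$ if and only if there is $\alpha\in\{0,1\}^\omega$ for which no $(\alpha,z)$ is an infinite branch of $\mathcal S_e$. Let $\mathcal T_e$ consist of the pairs $(s,y)$ of equal length such that $(s',y')\in\mathcal S_e$, where $s'$ lists the moves of II in $s$ and $y'$ is the prefix of $y$ of length $|s'|$. The moves of I are irrelevant in $G(\mathcal T_e)$, so II has a winning strategy if and only if $e\in E$. The client $r_{\mathcal T_e}$ is computable uniformly in $e$. Now apply Lemma~\ref{lem:game} and \eqref{eq:zero}.
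\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Suppose that $Z$ refutes $r$ and that $t$ satisfies $r$. Consider a finite run of $t$ with trace $\co s$, where $s\in Z$. By (F1) we have $s\notin D_u(r)$, so there is $(s,A)\in R_u(r)$ with $sa\in Z$ for all $a\in A$. By (F2) and (F4) the run extends to one with trace $\co{sa}$ for some $a\in A$. Starting from the empty run and iterating, we obtain an infinite $\co w\in T(t)$ such that all finite prefixes of $w$ lie in $Z$. Then (F3) holds, a contradiction.

If every unusable client has a refutation, then Lemma~\ref{lem:game} shows that every game $G(\mathcal T)$ is determined.

Conversely, assume analytic determinacy and fix $r$. Consider the following game, whose positions carry a trace $s$, initially $\varepsilon$. If $s\in D_u(r)$, then I wins at once. Otherwise I chooses a stable $x\in X_s(r)$, then II chooses $a\in S(x)$, and the trace becomes $sa$. A player who cannot move loses. Player I wins an infinite play if its trace is in $T_u(r)$. The moves come from a countable set and the winning condition is analytic, so the game is determined.

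Suppose that I has a winning strategy. In a play which follows it, the trace determines all the moves made so far. Hence the traces reached in such plays form a refutation.

Suppose that II has a winning strategy. For each history $h$ which follows it, with I to move and with trace $s$, define
\[
P_h=\sum_{x\in X_s(r)\text{ stable}}\co{a_x}.P_{h\,x\,a_x},
\]
where $a_x$ is the reply of the strategy to $x$. Let $P$ be the constant of the empty history. Cases (F1) and (F3) fail for $P$ and $r$ because the strategy is winning. Cases (F2) and (F4) fail by construction. So $r$ is usable. Thus every unusable client has a refutation.
\end{proof}

\section{Equational characterisation}\label{sec:equational}

Let $\CCSf$ be the set of finite terms built from $\nil$, $\one$, $\Omega$, prefixing and $+$. For $\star\in\{\svr,\clt,\peer\}$ we write $p\prc\star q$ if $C[p]\pre\star C[q]$ for every $\CCSf$ context $C$. As in \cite{BH15}, axioms have two sorts of variables: $x,y,z$ stand for arbitrary terms, and $x^\circ,y^\circ,z^\circ$ for pending ones. Completeness always refers to closed terms.

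For servers we use the following result of \cite{DH84}, in the form given in \cite[Section~6]{BH15}. There is a finite set of axiom schemes $\SVR$, consisting of the standard axioms for must testing and $\one=\nil$, which derives $p\le q$ if and only if $p\prc\svr q$. The corresponding statements of \cite[Section~6]{BH15} for clients and peers do not hold.

\begin{cexa}
Both theories contain the axiom (S2), $x^\circ+\tau.y=\tau.(x^\circ+y)+\tau.y$. One instance is
\[
a.\nil+\tau.\one=\tau.(a.\nil+\one)+\tau.\one .
\]
The server $\co a.\nil$ satisfies the right-hand side and not the left-hand side. So (S2) is unsound for clients, and hence for peers.

The axiom (Zb), $\mu.\nil\le\nil$, is also claimed for peers. It yields $\one+a.\nil\le\one+\nil$, which is refuted by the peer $\co a.\one$.
\end{cexa}

The second failure has a general cause: a context can make a peer successful, and then only its behaviour as a server matters.

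\begin{prop}\label{prop:meet}
${\prc\peer}={\prc\svr}\cap{\prc\clt}$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:relate} to $C[p]$ and $C[q]$, noting that $\one+C$ is again a context.
\end{proof}

Let $\CLT$ consist of the laws which make $+$ associative, commutative and idempotent with unit $\nil$, together with the following.
\[
\begin{array}{ll@{\qquad}ll}
\text{(U1)}&x+\one=\one&\text{(T1)}&\tau.x\le x\\
\text{(U2)}&x\le\one&\text{(T2)}&\tau.x\le\tau.\tau.x\\
\text{(U3)}&\nil\le\mu.\one&\text{(T3)}&\tau.(x^\circ+y^\circ)\le\tau.(x^\circ+y^\circ)+y^\circ\\
\text{(B1)}&\Omega\le x&\text{(T4)}&\tau.x^\circ+y^\circ\le\tau.(x^\circ+y^\circ)\\
\text{(B2)}&\tau.\nil\le\Omega&\text{(M1)}&\mu.x+\mu.y\le\mu.x\\
\text{(B3)}&a.\nil\le\nil&\text{(M2)}&a.x^\circ+a.y^\circ\le a.(\tau.x^\circ+\tau.y^\circ)
\end{array}
\]
Most of these are taken from \cite{DH84,BH15}, or are restrictions of laws found there.

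\begin{thm}[Clients]\label{thm:clt}
In $\CCSf$, we have $p\prc\clt q$ if and only if $\CLT$ derives $p\le q$. For any fixed action $a$, we have $p\pre\clt q$ if and only if $\CLT$ derives $a.p\le a.q$.
\end{thm}

Although the peer precongruence is the intersection of two finitely axiomatised relations, it has no finite axiomatisation.

\begin{thm}[No finite basis for peers]\label{thm:nofinite}
For every $n\ge1$ we have $\tau.\one+\tau.a^n.\nil\prc\peer\tau.\nil$. This inequation is not derivable from any set of inequations which are sound for $\prc\peer$ and in which prefixes are nested to depth less than $n$. In particular, no finite set of axioms or axiom schemes over actions is sound and complete for $\prc\peer$.
\end{thm}

We therefore turn to inference rules. Write $p\sqsubseteq_Cq$ if $\CLT$ derives $a.p\le a.q$, and $p\sqsubseteq_Sq$ if $\SVR$ derives $\tau.p\le\tau.q$. Let $\preccurlyeq$ be the least transitive relation on $\CCSf$, taken modulo the laws for $+$, such that
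\begin{enumerate}[label=(P\arabic*)]
\item $p\sqsubseteq_Cq$ and $p\sqsubseteq_Sq$ imply $p\preccurlyeq q$;
\item $p\sqsubseteq_C\nil$ implies $p\preccurlyeq q$;
\item $p\preccurlyeq q$ implies $a.p+z^\circ\preccurlyeq a.q+z^\circ$;
\item $a.\Omega+\tau.(a.x+y)+z^\circ\preccurlyeq a.\Omega+\tau.y+z^\circ$.
\end{enumerate}

\begin{thm}[Peers]\label{thm:peer}
In $\CCSf$, we have $p\prc\peer q$ if and only if both $\CLT$ and $\SVR$ derive $p\le q$. We have $p\pre\peer q$ if and only if $p\preccurlyeq q$.
\end{thm}

\section{Proofs for the equational theories}\label{sec:complete}

\subsection{Soundness for clients}

\begin{lem}\label{lem:prefix}
If $p\pre\star q$ then $\mu.p+z\pre\star\mu.q+z$, provided that $z$ is pending when $\star=\peer$.
\end{lem}
\begin{proof}
Take a partner $t$ which interacts correctly with $\mu.p+z$, in the sense given by $\star$. Suppose that some maximal computation of $t$ with $\mu.q+z$ is unsuccessful for a party which is required to succeed. The prefix $\mu$ must be taken, for otherwise the same computation would be available with $\mu.p+z$. So the computation reaches $t'\parallel q$, and its initial part also leads from $t\parallel\mu.p+z$ to $t'\parallel p$.

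For $\star\in\{\svr,\clt\}$, the party in question has not succeeded in this initial part. Hence $t'$ interacts correctly with $p$, and so with $q$, a contradiction. For peers, the client case and Lemma~\ref{lem:relate} let us assume that the unsuccessful party is $t$. As $z$ is pending, neither party has succeeded in the initial part. So $t'$ and $p$ satisfy each other, and we reach the same contradiction.
\end{proof}

For $\star\in\{\svr,\clt\}$, it follows that the relation ``$p+z\pre\star q+z$ for all $z$'' is preserved by all operators, so it equals $\prc\star$. Now $\co a.t$ satisfies $a.p$ exactly when $t$ satisfies $p$, and $o(\tau.p)=o(p)$. Together with the lemma, this gives
\begin{equation}\label{eq:guard}
p\pre\clt q\iff a.p\prc\clt a.q,\qquad\quad p\pre\svr q\iff\tau.p\prc\svr\tau.q .
\end{equation}
So the second statement of Theorem~\ref{thm:clt} follows from the first.

For the soundness of $\CLT$ we must show that $l+z\pre\clt r+z$ for each closed instance $l\le r$ of an axiom. This is trivial if $r+z$ is successful, which settles (U1) and (U2), so assume that it is pending. For (B1) and (B2) the client $l+z$ is unusable. For (B3), a server satisfying $a.\nil+z$ does not have the trace $\co a$, so it has the same computations with $z$.

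For the remaining axioms, $l+z$ is pending. Inspecting the first two transitions of a run shows that $T_u(r+z)\subseteq T_u(l+z)$, that $D_u(r+z)\subseteq D_u(l+z)$, and that each $(s,B)\in R_u(r+z)$ has some $(s,A)\in R_u(l+z)$ with $A\subseteq B$. The ready set grows only in (U3), (T1) and (T4). The sorts in (T3), (T4) and (M2) ensure that the matching run of $l+z$ is unsuccessful. Now apply Lemma~\ref{lem:zip}. \qed

\subsection{Completeness for clients}

In this subsection $p\sqsubseteq q$ means that $\CLT$ derives $p\le q$. By (U1), every successful term is provably equal to $\one$. By (B1) and (T1), $\Omega$ is provably equal to $\tau.\Omega$. So a pending term is provably equal to the sum of the terms $\mu.y$ taken over its transitions $\ar\mu y$.

For a finite set of terms $Y$, let $[Y]$ be $\bigoplus\{y\in Y:y\text{ pending}\}$ if this set is non-empty, and $\one$ otherwise. For pending $p$ put
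\[
p_a=[\{y: x\ar ay\text{ for some }x\in X_\varepsilon(p)\}].
\]
By Lemma~\ref{lem:residual}, $p_a$ is usable if and only if $X_a(p)$ is. So for usable $p$ we have $a\in V(p)$ exactly when $p_a$ is usable.

\begin{lem}\label{lem:derived}
Let $p$ be pending, and let $Y$ and $B$ be finite sets of terms and of actions.
\begin{enumerate}
\item If $p$ is not stable, then $p\sqsubseteq\tau.p$.
\item $\sum_{y\in Y}a.y\sqsubseteq a.[Y]$.
\item $\tau.p\sqsubseteq\tau.x$ for all $x\in X_\varepsilon(p)$, and $\tau.p\sqsubseteq\tau.p+a.p_a$ for all $a$.
\item If $x\in X_\varepsilon(p)$ is stable and $S(x)\subseteq B$, then $\tau.p\sqsubseteq\tau.\sum_{a\in B}a.p_a$.
\item If $p$ is unusable, then $\tau.p\sqsubseteq\Omega$. If $p_a$ is unusable, then $a.p_a\sqsubseteq\nil$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $p$ as $\tau.x+y$ with $y$ pending. By (T2) and (T4), $p\sqsubseteq\tau.\tau.x+y\sqsubseteq\tau.(\tau.x+y)$.

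(2) If $Y$ is empty, use (U3). If all its members are successful, use (U2). Otherwise discard the successful members by (M1). Merge the others one at a time by (M2), using (T1) to remove the extra $\tau$ in front of the sum built so far. Idempotence covers the case of a single member.

(3) If $x$ is pending and $x\ar\mu y$, then (T3) gives $\tau.x\sqsubseteq\tau.x+\mu.y$. For $\mu=\tau$, (M1) then gives $\tau.x\sqsubseteq\tau.y$, and the first claim follows. If $x\in X_\varepsilon(p)$ and $x\ar ay$, we obtain
\[
\tau.p\sqsubseteq\tau.p+\tau.x\sqsubseteq\tau.p+\tau.x+a.y\sqsubseteq\tau.p+a.y .
\]
Sum over all such $y$ and apply (2).

(4) By (3), (T4) and (M1) in turn,
\[
\tau.p\sqsubseteq\tau.x+\sum_{a\in B}a.p_a\sqsubseteq\tau.\Bigl(x+\sum_{a\in B}a.p_a\Bigr)\sqsubseteq\tau.\sum_{a\in B}a.p_a .
\]

(5) An unusable $p_a$ is pending and not stable. So the first claim for $p_a$ gives $p_a\sqsubseteq\tau.p_a\sqsubseteq\Omega\sqsubseteq\nil$, and (B3) then gives the second claim for $p$. We prove the first claim by induction on the length of the longest trace of $p$. By Lemma~\ref{lem:win} there are two cases. If $X_\varepsilon(p)$ contains a $\tau$-cycle, then it contains $\Omega$, and $\tau.p\sqsubseteq\tau.\Omega\sqsubseteq\Omega$. Otherwise it contains a stable $x$ such that $p_a$ is unusable for all $a\in S(x)$. These $p_a$ have shorter traces than $p$. So (4), induction and (B2) give $\tau.p\sqsubseteq\tau.\sum_{a\in S(x)}a.p_a\sqsubseteq\tau.\nil\sqsubseteq\Omega$.
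\end{proof}

\begin{lem}\label{lem:key}
Let $p$ be pending and $p\pre\clt q$.
\begin{enumerate}
\item If $p$ is usable, $q$ is pending and $q\ar aq'$, then $p_a\sqsubseteq q'$.
\item $\tau.p\sqsubseteq\tau.q$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove both parts together, by induction on the size of $q$.

(1) Let $e$ satisfy $p$, and let $t$ satisfy $p_a$. Consider the server $\tau.e+\co a.t$. The client $p$ cannot diverge unsuccessfully, so unless it succeeds first, this server eventually moves. If it moves to $e$, the client is in $X_\varepsilon(p)$. If it moves to $t$, the client is successful or is one of the terms summed in $p_a$. So this server satisfies $p$, hence also $q$, and therefore $t$ satisfies $q'$. This proves $p_a\pre\clt q'$.

If $p_a=\one$, then $q'$ is successful, because $\Omega$ satisfies exactly the successful clients. In that case $p_a\sqsubseteq q'$ by (U1). Otherwise Lemma~\ref{lem:derived}(1), induction and (T1) give $p_a\sqsubseteq\tau.p_a\sqsubseteq\tau.q'\sqsubseteq q'$.

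(2) If $q$ is successful, use (U2). If $p$ is unusable, use Lemma~\ref{lem:derived}(5) and (B1). Otherwise $\varepsilon\in V(p)$, so by (C2) the term $\Omega$ is not a summand of $q$. Write $q=\sum_i\tau.q_i+\sum_ja_j.q'_j$.

Suppose that $q$ is not stable. As $q$ is pending, we have $p\pre\clt q\pre\clt q_i$, so $\tau.p\sqsubseteq\tau.q_i$ by induction. Lemma~\ref{lem:derived}(3) and part (1) then give
\[
\tau.p\sqsubseteq\tau.p+\sum_ja_j.p_{a_j}\sqsubseteq q .
\]
By (T2), $\tau.p\sqsubseteq\tau.\tau.p\sqsubseteq\tau.q$.

Suppose that $q$ is stable. By (C3) there is a stable $x\in X_\varepsilon(p)$ such that $p_a$ is unusable for all $a\in S(x)\setminus S(q)$. Let $B=S(x)\cup S(q)$. Lemma~\ref{lem:derived}(5) and part (1) give $\sum_{a\in B}a.p_a\sqsubseteq q$, and Lemma~\ref{lem:derived}(4) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
It remains to show that $p\prc\clt q$ implies $p\sqsubseteq q$. If $q$ is successful, use (U2). Otherwise the server $\Omega$ shows that $p$ is pending as well. If $p$ is not stable, then
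\begin{equation}\label{eq:unstable}
p\sqsubseteq\tau.p\sqsubseteq\tau.q\sqsubseteq q ,
\end{equation}
and this uses only $p\pre\clt q$. So let $p$ be stable. Choose an action $\fr$ occurring in neither term, and put $P=\fr.\one+p$ and $Q=\fr.\one+q$. Then $P\pre\clt Q$. The server $\co\fr.\nil$ satisfies $P$. Also $\fr\in V(P)$, and $P_a=p_a$ for $a\ne\fr$.

Suppose that $q$ is stable. By Lemma~\ref{lem:derived}(2), $p\sqsubseteq\sum_{a\in S(p)\cup S(q)}a.p_a$. By (C3) for $P$ and $Q$, the term $p_a$ is unusable for $a\in S(p)\setminus S(q)$. By Lemma~\ref{lem:key}(1) for $P$ and $Q$, we have $p_a\sqsubseteq q'$ whenever $q\ar aq'$. Hence $p\sqsubseteq q$.

Suppose that $q$ is not stable, and put $p'=p+\tau.\one$. Then $p\sqsubseteq p'$ by (U3), so by \eqref{eq:unstable} it suffices to prove $p'\pre\clt q$. The server $\nil$ satisfies $p'$, and $X_s(p')=X_s(P)$ for $s\neq\varepsilon$, so $V(p')=V(P)$. Also $o_u(q)=o_u(Q)$, and $o_u(p')$ is $o_u(P)$ with the pair $(\varepsilon,S(p)\cup\{\fr\})$ removed. This pair cannot match any $(\varepsilon,B)\in R_u(q)$ in (C3), because $\fr\in V(P)$ and $\fr\notin B$. So $o_u(p')$ covers $o_u(q)$ on $V(p')$, and Theorem~\ref{thm:main} applies.
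\end{proof}

\subsection{Soundness and completeness for peers}

The first statement of Theorem~\ref{thm:peer} follows from Proposition~\ref{prop:meet} and Theorem~\ref{thm:clt}. We turn to the second.

By \eqref{eq:guard}, the relations $\sqsubseteq_C$ and $\sqsubseteq_S$ are $\pre\clt$ and $\pre\svr$. So (P1), (P2) and (P3) are sound, by Lemma~\ref{lem:relate}, \eqref{eq:zero} and Lemma~\ref{lem:prefix} respectively. A partner which satisfies the left-hand side of (P4) does not have the trace $\co a$. It therefore has the same computations with both sides, so (P4) is sound.

For completeness, we transform a peer so that its behaviour as a server records what its partners can never do.

\begin{lem}\label{lem:dagger}
For each $p\in\CCSf$ there is $p^\dagger\in\CCSf$ with $p\preccurlyeq p^\dagger$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $o(p)\subseteq o(p^\dagger)$ and $o_u(p)\subseteq o_u(p^\dagger)$;
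\item every finite $s\notin V(p)$ has a prefix in $D(p^\dagger)$;
\item if $s\in V(p)$ and $(s,A)\in R(p)$, then $(s,A')\in R(p^\dagger)$ for some $A'\subseteq\{a\in A:sa\in V(p)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on the length of the longest trace of $p$. If $p$ is successful, then $V(p)$ contains all traces and we take $p^\dagger=p$. If $p$ is unusable, we take $p^\dagger=\tau.p+\Omega$ and use (P2).

Otherwise let $I=\{a:X_a(p)\ne\emptyset\}$, and for $a\in I$ put
\[
n_a=\sum_{y\in X_a(p)}\tau.y+\sum_{y:\,p\wt ay}\tau.(\one+y).
\]
The triples $o(n_a)$ and $o_u(n_a)$ consist of the observations in $o(p)$ and $o_u(p)$ whose traces start with $a$, with that action removed. Likewise $V(n_a)=\{w:aw\in V(p)\}$. The term
\[
p_0=\tau.p+\sum_{a\in I}a.n_a+\sum_{x\text{ stable}:\,p\wt\varepsilon x}\tau.(\one+x)
\]
has $o(p_0)=o(p)$ and $o_u(p_0)=o_u(p)$. So $p\preccurlyeq p_0$ by (P1).

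Let $J$ be the set of $a\in I$ for which $n_a$ is unusable. These are exactly the actions outside $V(p)$. Using (P3), replace $n_a$ by $n_a^\dagger$ for $a\in I\setminus J$. Using (P2) and (P3), replace $n_a$ by $\Omega$ for $a\in J$. Then use (P4) to delete, from each $x$ in the last sum, all summands $a.y$ with $a\in J$. Let $p^\dagger$ be the result.

The summand $\tau.p$ gives (a). It also gives (c) for traces which start with an action outside $I$, since all such traces are in $V(p)$. The last sum gives (c) for $s=\varepsilon$. For traces which start in $J$, the summands $a.\Omega$ give (b), and (c) is vacuous. For traces which start in $I\setminus J$, both (b) and (c) follow by induction.
\end{proof}

Now let $p\pre\peer q$. By (a) and Lemma~\ref{lem:zip}, $p^\dagger\pre\clt p\pre\clt q$. Let $w\in\Cv(p^\dagger)$. Then $w\in V(p)$ by (b), and $w\in\Cv(p)$ by (a), so the second covering of Theorem~\ref{thm:main} applies at $w$. By (a) and (c), it yields the conditions of \eqref{eq:svr} for $p^\dagger$ and $q$ at $w$. Hence $p^\dagger\pre\svr q$, and (P1) gives $p\preccurlyeq p^\dagger\preccurlyeq q$. This proves Theorem~\ref{thm:peer}. \qed

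\subsection{No finite basis for peers}

\begin{proof}[Proof of Theorem~\ref{thm:nofinite}]
Let $L=\tau.\one+\tau.a^n.\nil$. As servers, $L\prc\svr\tau.\one\prc\svr\tau.\nil$. As clients, $L\prc\clt\tau.a^n.\nil\prc\clt\tau.\nil$ by (M1) and (B3). So $L\prc\peer\tau.\nil$ by Proposition~\ref{prop:meet}.

Say that a term $p$ \emph{halts} if $(\varepsilon,\emptyset)\in R_u(p)$. Such a term is unusable, by (F2) and (F4). The term $\tau.\nil$ halts, and $L$ does not.

Suppose that $L\le\tau.\nil$ is derivable from sound inequations of depth less than $n$. Then there is a chain of closed terms from $L$ to $\tau.\nil$ in which each step applies one axiom instance inside a context. Some step leads from a term $p=C[\sigma l]$ which does not halt to a term $q=C[\sigma r]$ which does. Here $l\le r$ is an axiom and $\sigma$ is a closed substitution. By soundness and Proposition~\ref{prop:meet}, $L\pre\svr p$. So \eqref{eq:svr} gives
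\begin{equation}\label{eq:shape}
D(p)=\emptyset,\qquad T(p)\subseteq\{a\}^*,\qquad(a^k,\emptyset)\notin R(p)\ \text{ for }0<k<n .
\end{equation}

For a term $u$, let $\hat u$ be obtained by replacing each outermost subterm of the form $b.v$, with $b\in\Act$, by $b.\one$. This preserves success, ready sets and $\tau$-transitions. So whether $u$ halts depends only on $\hat u$. In particular $\hat p\ne\hat q$, and so the hole of $C$ is not under a visible prefix.

Define $\hat C$ in the same way, and let $\hat\sigma$ send each variable $x$ to $\widehat{\sigma(x)}$. This substitution respects the two sorts. Put
\[
p^*=\hat C[\hat\sigma l],\qquad q^*=\hat C[\hat\sigma r].
\]
The axiom is sound, so $p^*\pre\peer q^*$, and hence $p^*\pre\clt q^*$. Since $\widehat{q^*}=\hat q$, the term $q^*$ halts. Therefore $p^*$ is unusable.

However, $\co a^{\,n}.\nil$ satisfies $p^*$. Indeed, every visible prefix of $\hat C$ and of the terms $\hat\sigma(x)$ leads to $\one$. So an unsuccessful run of $p^*$ uses only visible prefixes of $l$, and thus fewer than $n$ of them. It also mirrors an unsuccessful run of $p$, with the same labels and the same ready sets. By \eqref{eq:shape}, case (F1) is impossible, and (F2) and (F3) are impossible for this server. Case (F4) would give $(a^k,B)\in R_u(p)$ with $k<n$ and $a\notin B$. Then $B=\emptyset$, because $T(p)\subseteq\{a\}^*$. For $k=0$ this says that $p$ halts, and for $k>0$ it contradicts \eqref{eq:shape}. So $p^*$ is usable, a contradiction.
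\end{proof}

\section{Conclusions}\label{sec:conclusions}

The closest earlier work is \cite{BH15} and \cite{BF18}. From the first come the preorders, the shape of conditions (C1)--(C3), the style of the tests in Section~\ref{sec:char}, and the use of two sorts of variables. From the second come the least fixed point of Lemma~\ref{lem:win} and the decidability of the client preorder. Theorems~\ref{thm:usable} and~\ref{thm:main} remove the restrictions to finite branching and to clients, and Theorem~\ref{thm:complexity} replaces decidability by matching upper and lower bounds. For comparison, standard failure and testing equivalences on finite-state processes are PSPACE-complete \cite{KS90}. The recent characterisations in \cite{BCLS25,BFL26} extend the server preorder to other modes of communication, and are independent of the questions studied here.

Several of our techniques are classical in other settings. Ordinal ranks for countable nondeterminism appear in \cite{AP86}. Measures of progress on sets of states appear in \cite{KK91}, and in the auxiliary games of \cite{Mar70}. The lower bound for finite-state clients adapts Reif's method for games of incomplete information \cite{Rei84}, in which a hidden state monitors one cell of the tape. Trees of the same shape as our refutations occur in the axioms of Roscoe's infinite-traces model of CSP \cite{Ros93}. The proof of Theorem~\ref{thm:nofinite} follows the usual plan of finding an invariant of derivations from small axioms; see the survey \cite{ACILP21}.

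\subsection*{Future work}
Our proof systems cover finite terms only. We do not know whether adding fixed point rules makes them complete for regular processes. We have also left untouched the variants proposed in \cite{BH15} in which peers must succeed simultaneously, or in which testing is fair.

\begin{thebibliography}{BCLS25}

\bibitem[AAC+21]{ACILP21}
L.~Aceto, E.~Anastasiadi, V.~Castiglioni, A.~Ing\'olfsd\'ottir and B.~Luttik.
In search of lost time: axiomatising parallel composition in process algebras.
arXiv:2105.00735, 2021.

\bibitem[AP86]{AP86}
K.~R. Apt and G.~D. Plotkin.
Countable nondeterminism and random assignment.
\emph{J. ACM}, 33(4):724--767, 1986.

\bibitem[BCLS25]{BCLS25}
G.~Bernardi, I.~Castellani, P.~Laforgue and L.~Stefanesco.
Constructive characterisations of the must-preorder for asynchrony.
In \emph{ESOP}, 2025.

\bibitem[BF18]{BF18}
G.~Bernardi and A.~Francalanza.
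Full-abstraction for client testing preorders.
\emph{Sci. Comput. Program.}, 168:94--117, 2018.

\bibitem[BFL26]{BFL26}
G.~Bernardi, H.~F\'er\'ee and G.~Lopez.
A uniform characterisation of the (a)synchronous must-preorder.
arXiv:2605.02362, 2026.

\bibitem[BH15]{BH15}
G.~Bernardi and M.~Hennessy.
Mutually testing processes.
\emph{Log. Methods Comput. Sci.}, 11(2:1), 2015.

\bibitem[CKS81]{CKS81}
A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer.
Alternation.
\emph{J. ACM}, 28(1):114--133, 1981.

\bibitem[DH84]{DH84}
R.~De~Nicola and M.~Hennessy.
Testing equivalences for processes.
\emph{Theoret. Comput. Sci.}, 34:83--133, 1984.

\bibitem[Har78]{Har78}
L.~Harrington.
Analytic determinacy and $0^\sharp$.
\emph{J. Symbolic Logic}, 43(4):685--693, 1978.

\bibitem[KK91]{KK91}
N.~Klarlund and D.~Kozen.
Rabin measures and their applications to fairness and automata theory.
In \emph{LICS}, 1991.

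\bibitem[KS90]{KS90}
P.~C. Kanellakis and S.~A. Smolka.
CCS expressions, finite state processes, and three problems of equivalence.
\emph{Inform. and Comput.}, 86(1):43--68, 1990.

\bibitem[Mar70]{Mar70}
D.~A. Martin.
Measurable cardinals and analytic games.
\emph{Fund. Math.}, 66:287--291, 1970.

\bibitem[Mos09]{Mos09}
Y.~N. Moschovakis.
\emph{Descriptive Set Theory}, second edition.
American Mathematical Society, 2009.

\bibitem[Rei84]{Rei84}
J.~H. Reif.
The complexity of two-player games of incomplete information.
\emph{J. Comput. System Sci.}, 29(2):274--301, 1984.

\bibitem[Ros93]{Ros93}
A.~W. Roscoe.
Unbounded non-determinism in CSP.
\emph{J. Logic Comput.}, 3(2):131--172, 1993.

\end{thebibliography}

\end{document}
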